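# A DERIVATIVE EXPANSION OF THE RENORMALIZATION GROUP THAT CONVERGES TO ALL ORDERS IN PERTURBATION THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** With suitable cutoffs the derivative expansion reproduces the two-loop $\beta$ function, but it has recently been shown to diverge for other two-loop quantities. We multiply the right hand sides of its equations by explicit numerical weights, and confine the loop momentum to a slowly growing window. For analytic cutoffs, the resulting approximations are proved to converge to the exact answer at every order of the loop and $\epsilon$ expansions of the $O(N)$ model. For the exponential cutoff the weights alone suffice. For the power law cutoff in four dimensions, convergence holds together with exact reparametrization invariance. We also prove that no smooth, monotone, rapidly falling cutoff makes the unmodified expansion converge at two loops.

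---

This paper concerns the derivative expansion at very high order. The expansion has no small parameter, so good behaviour in the first few orders guarantees nothing about the rest. What I would like is a sequence of approximations, each a finite set of partial differential equations for the usual coefficient functions, that can be proved to tend to the exact answer. I will construct such a sequence and give the proof at every order of perturbation theory.

I work with $O(N)$ invariant scalar field theory in $D$ dimensions, suppressing indices. Let $C(q)$ be the ultraviolet cutoff function, with $q$ in units of the cutoff $\Lambda$, and put

$$\Delta=\frac{1-C}{q^2},\qquad K=-\frac1q\frac{dC}{dq},\qquad K_\eta=K-\eta\,C\Delta . \tag{1}$$

In dimensionless variables, with $t=\ln\Lambda$ and field independent terms dropped, the Legendre effective action obeys [2]

$$\partial_t\Gamma=(d\,E_\varphi+E_\partial-D)\,\Gamma+F,\qquad F=-\tfrac12\,{\rm tr}\big[K_\eta\,\Sigma\,(1+\Delta\Sigma)^{-1}\big]. \tag{2}$$

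Here $\Sigma=\delta^2\Gamma/\delta\varphi\delta\varphi-q^2$ and $d=(D-2+\eta)/2$. The operators $E_\varphi$ and $E_\partial$ count fields and derivatives. The anomalous dimension $\eta$ is fixed by holding $z$, the coefficient of $\frac12(\partial\varphi)^2$ at $\varphi=0$, equal to one. The ordinary $O(\partial^{2s})$ approximation discards the terms of $F$ with more than $2s$ derivatives.

Morris [1] made the convergence question testable by asking it of perturbative coefficients. He found that the two-loop $\beta$ function is reproduced by the sharp cutoff and by some fast falling smooth cutoffs, and he conjectured that these two variants converge non-perturbatively. The power law cutoff, which preserves reparametrization invariance [3], failed the test. Morris and Tighe [4] supplied the details, and found that the sharp cutoff fails for other two-loop vertices. Balog *et al.* [5] later argued for convergence from the finite radius of convergence of the vertices, and calculations now reach $O(\partial^6)$ [5,6].

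Very recently, however, Morris [7] showed that the expansion diverges. With $C=e^{-q^2}$ this happens at two loops for vertices with eight or more legs, and he argues from a leading contribution that it happens for all vertices at three loops. When $\Delta$ has complex singularities at a finite distance, the two-loop terms grow factorially. The best convergence results I know of thus cover particular vertices at two loops.

What has to be changed? The ordinary expansion uses Taylor polynomials where they no longer approximate the vertices, and it integrates them over unbounded loop momenta. To deal with the first defect, define for $s\ge2$

$$\gamma=\frac4{\ln s},\qquad u_s=\frac{\sqrt s-1}{\sqrt s+1},\qquad w_{s,j}=\sum_{i=0}^{2s}u_s^{\,i}\;[u^i]\,(\gamma\,{\rm artanh}\,u)^{2j}, \tag{3}$$

where $[u^i]$ extracts a Taylor coefficient. Then $w_{s,0}=1$, and $w_{s,j}=0$ for $j>s$. Let $W_s$ multiply each term with $2j$ derivatives by $w_{s,j}$. To deal with the second defect, let $F_Q$ be $F$ with $K_\eta(q)$ set to zero for $|q|>Q$. The approximation I propose is

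$$\partial_t\Gamma=(d\,E_\varphi+E_\partial-D)\,\Gamma+W_sF_{Q_s},\qquad Q_s\to\infty,\quad Q_s/\ln s\to0 . \tag{4}$$

This closes on exactly the coefficient functions of the ordinary $O(\partial^{2s})$ approximation. The only changes are a constant in front of each loop term and an upper limit on its momentum integral. Neither depends on the coupling or on the loop order.

The tools are old ones. Summation of a power series by weights, beyond its circle of convergence, is classical [8]. Conformal maps and order dependent maps are familiar from the resummation of perturbation theory [9]. The need to suppress large loop momenta was stressed in [5], and individual derivative series are resummed in [4,7]. Here the summation is placed inside the flow equation, where its output is fed back in at every loop order. I control this by induction on the flow equation, in the manner of [10].

Consider first what perturbation theory means for (2) and (4). Set $D=4-\epsilon$ and look for a self-similar solution, expanded in the running coupling $\lambda$ (compare [11]):

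$$\Gamma=\frac1\lambda\,(S_2+S_4+U)[\psi],\qquad \psi=\sqrt\lambda\,\varphi,\qquad \partial_t\lambda=\beta=\lambda\,(B-\epsilon). \tag{5}$$

Here $S_2=\frac12\int(\partial\psi)^2$ and $S_4=\int(\psi^2)^2/4!$. The quantities $U$, $B$ and $\eta$ are formal series in $\lambda$ and $\epsilon$ that vanish at $\lambda=0$, and $U$ contains no multiple of $S_2$ or $S_4$. The power of $\lambda$ counts loops, and each coefficient of $U$ keeps its full dependence on $\psi$. Writing $E=E_\varphi+E_\partial-4$, eqn. (2) becomes

$$EU=-\lambda F-\eta S_2+(B-2\eta)S_4+\Big[(B-\epsilon)\lambda\partial_\lambda+B\big(\tfrac12E_\varphi-1\big)-\tfrac12\eta E_\varphi\Big]U . \tag{6}$$

For (4), replace $F$ by $W_sF_{Q_s}$.

Let $U_n(\psi;p)$, $n\ge1$, be the $n$-point vertex on a constant background $\psi$, where $p$ denotes all its independent momenta. On it $E$ acts as $n-4+\psi\cdot\partial_\psi+p\cdot\partial_p$. The null vectors of $E$ are $S_2$ and $S_4$. The mass term $\int\psi^2$ has eigenvalue $-2$, and every other monomial has eigenvalue at least 2.

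Eqn. (6) is therefore solved uniquely, by recursion on the total order in $\lambda$ and $\epsilon$. The components along $S_2$ and $S_4$ fix $\eta$ and $B$. The mass component is divided by $-2$. What remains has vertices $f_n$ that vanish at the origin to order at least $6-n$, and

$$(E^{-1}f)_n(\psi;p)=\int_0^1d\tau\,\tau^{n-5}f_n(\tau\psi;\tau p). \tag{7}$$

To evaluate $F$, write $\Sigma=M+\Sigma'$, where $M(\psi)$ is the Hessian of $S_4$ on the constant background. It is a non-negative matrix for real $\psi$. With $G=(1+\Delta M)^{-1}\Delta$,

$$\Sigma(1+\Delta\Sigma)^{-1}=M(1+\Delta M)^{-1}+(1+M\Delta)^{-1}\big(\Sigma'-\Sigma'G\Sigma'+\cdots\big)(1+\Delta M)^{-1}. \tag{8}$$

Each $\Sigma'$ carries an external leg or a power of $\lambda$. So at a given order each vertex of $F$ is a finite sum of one-loop integrals over vertices already determined.

Non-integer $D$ is defined in the usual way [12]. If the external momenta lie in $m$ dimensions, the loop momentum is given one more, and

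$$\int d^Dq\,h(|q|)f(q,p)=\int_0^\infty dq\,q^{D-1}h(q)\int_{S^m}d\hat q\;\frac{\pi^{(D-m)/2}\,|\hat q_{m+1}|^{D-m-1}}{\Gamma\big((D-m)/2\big)}\,f(q\hat q,p). \tag{9}$$

The angular weight is a distribution that is entire in $D$. Its Taylor coefficients in $\epsilon$ are distributions of finite order.

I can now state the main result. "Exact" refers to the solution of (6) with the untruncated $F$.

**Result 1.** *As $s\to\infty$, the perturbative coefficients computed from (4) converge to the exact ones in each of the following cases.*

*(a) Suppose that $\Delta(q)$ is even, holomorphic and bounded in a strip about the real axis, and non-negative on that axis. Suppose that $C$ and $K$ are $O(\chi(q))$ for real $q\to\infty$, where $\chi$ decreases faster than any power. Then every coefficient of $\lambda^\ell\epsilon^k$ in $\beta$, $\eta$ and $U_n(\psi;p)$ converges, uniformly for bounded real $\psi$ and $p$. So does every coefficient in the $\epsilon$ expansion of the Wilson-Fisher exponents $\eta$, $\nu$ and $\omega$. The error is $O(\chi_s^{\,c})$, where $\chi_s=\chi(Q_s)+e^{-\sqrt s}$ and $c>0$ depends on the quantity.*

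*(b) For $C=e^{-q^2}$ the window may be omitted, provided the vertices are also expanded in $\psi$. The same quantities then converge with error $O(\sqrt s\,e^{-\sqrt s})$.*

*(c) For $C=1/(1+q^{2\kappa+2})$, with integer $\kappa\ge1$ and $D=4$, every coefficient of $\lambda^\ell$ in $\beta$, $\eta$ and $U_n(\psi;p)$ converges. The error is $O(Q_s^{\delta-2\kappa})$ for any $\delta>0$.*

Case (a) includes the additive cutoffs $1/\Delta-q^2=\alpha e^{-q^2}$ and $\alpha q^2/(e^{q^2}-1)$ of [5,6], for every $\alpha>0$. For these, $Q_s=(\ln s)^{3/4}$ gives errors smaller than any power of $1/s$.

The proof rests on one estimate. Let $f$ be even in $p$, and let $f(vp)$ be holomorphic in $v$ near the set $\Omega_s=\{|v|\le2,\ |{\rm Im}\,v|\le\gamma\}$. I claim that

$$|W_sf(p)-f(p)|\le2\sqrt s\,e^{-\sqrt s}\,\max_{v\in\Omega_s}|f(vp)| . \tag{10}$$

To see this, put $v(u)=\gamma\,{\rm artanh}\,u$, so that $v(u_s)=1$. By (3), $W_sf(p)$ is the Taylor polynomial of degree $2s$ of $f(v(u)p)$, evaluated at $u_s$. Consider the disc $|u|\le u_*=(s-1)/(s+1)$. On it $|{\rm Im}\,v|<\pi\gamma/4$. Also $|v|\le v(u_*)=2$, because artanh has non-negative Taylor coefficients. Thus the disc maps into $\Omega_s$. Since

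$$\frac{u_s}{u_*}=1-\frac{2\sqrt s}{(\sqrt s+1)^2}\le1-\frac1{2\sqrt s},$$

Cauchy's bound on the Taylor remainder gives (10). In particular $w_{s,j}\to1$ for each fixed $j$. Note also that for $v\in\Omega_s$,

$$|vp|\le2|p|,\qquad|{\rm Im}(vp)|\le2|{\rm Im}\,p|+\gamma|p| . \tag{11}$$

Now take case (a). Let each momentum range over $\mathbb C^m$, and let $T(a)$ be the convex domain

$$|{\rm Re}\,\psi|<\Psi,\qquad|{\rm Im}\,\psi|<a,\qquad|{\rm Im}\,p|<a .$$

Call $f$ *regular* if, for every $m$ and $\Psi$, it is holomorphic and polynomially bounded on some $T(a)$. Say that a sequence $f_s$ *tracks* a regular $f$ if, for every $m$, $\Psi$ and $L$, there are $a,c>0$ with the following property. For large $s$, the function $f_s$ is holomorphic on $T(a)\cap\{|p|<LQ_s\}$, and $f_s-f=O(\chi_s^{\,c})$ uniformly there. Any power of $Q_s$ in such a bound can be absorbed by lowering $c$.

I will show by induction that the exact coefficients are regular and that the approximate ones track them. The recursion starts from the polynomial vertices of $S_4$ and uses only four kinds of operation, so it is enough to check each kind.

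*(i) Forming the integrand.* Sums, products and real linear substitutions of momenta preserve both properties, after adjusting $a$ and $L$. The propagator $\Delta$ is regular because $|{\rm Im}\sqrt{q^2}|\le|{\rm Im}\,q|$. For real arguments $1+\Delta M\ge1$, and $\Delta$ has a bounded derivative in any narrower strip. Hence $(1+\Delta M)^{-1}$ is holomorphic and bounded on $T(a)$ for small $a$. This covers every factor in (8).

*(ii) The loop integral.* In (9), $h$ is $K$ or $C\Delta$, and so is $O(\chi)$. Expanding in $\epsilon$ produces powers of $\ln q$ and finitely many angular derivatives. By Cauchy's inequalities the derivatives cost only powers of $q$ and a reduction of $a$. The exact integral is therefore regular.

For $|p|<LQ_s$, the approximate integral differs from it by two terms. One is the integral of $f_s-f$ over $q\le Q_s$. This is $O(\chi_s^{\,c})$, by the tracking property with $m+1$ and $L+2$ in place of $m$ and $L$. The other is the omitted tail of the exact integral. For some $i$ this is at most a power of $Q_s$ times

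$$\int_{Q_s}^\infty dq\,q^i\chi(q)=O\big(\chi(Q_s)^{1/2}\big).$$

*(iii) The weights.* Let $f_s$ track $f$, and choose $a$ so that the tracking bound holds on $T(3a)\cap\{|p|<2LQ_s\}$. Since $\gamma Q_s\to0$, eqn. (11) shows that for large $s$ this domain contains $(\psi,vp)$ whenever $(\psi,p)\in T(a)$, $|p|<LQ_s$ and $v\in\Omega_s$. On this domain $f_s$ is bounded by a power of $Q_s$. Applying (10) to $f_s$ shows that $W_sf_s-f_s=O(\chi_s^{1/2})$. Thus $W_sf_s$ tracks $f$.

*(iv) Solving for $U$.* Cauchy's inequalities control $\psi\cdot\partial_\psi$, and the Taylor coefficients at the origin that give $\eta$, $B$ and the mass. In (7) the point $(\tau\psi,\tau p)$ stays in the domain, by convexity. For $n\le4$, both $f_n$ and its error vanish at the origin to order $6-n$. Schwarz's lemma then supplies a factor $\tau^{6-n}$, at the cost of a power of $1+|p|$. So (7) preserves both properties.

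This completes the induction, and proves the claims about $\beta$, $\eta$ and $U_n$.

The Wilson-Fisher point is the solution $\lambda_*(\epsilon)$ of $B=\epsilon$. The coefficient of $\lambda$ in $B$ tends to its exact value $(N+8)/48\pi^2$, which is non-zero. Each coefficient of $\lambda_*$, of $\eta(\lambda_*)$ and of $\omega=\partial_\lambda\beta(\lambda_*)$ is a polynomial in its reciprocal and in finitely many coefficients of $B$ and $\eta$. These therefore converge at the stated rate.

For $\nu$, linearize about the fixed point at fixed $\eta$, with a perturbation $e^{-t/\nu}{\cal O}$, where ${\cal O}=\frac12\int\psi^2+O(\epsilon)$. This gives

$$(E+2)\,{\cal O}=\Big[2-\frac1\nu-\epsilon+\tfrac12(\epsilon-\eta)E_\varphi\Big]{\cal O}-\lambda_*\,F'{\cal O}, \tag{12}$$

where $F'$ is the linearization of $F$, or of $W_sF_{Q_s}$. Normalize the mass term of ${\cal O}$ to be exactly $\frac12\int\psi^2$. At each order the mass component of (12) fixes $\nu$, and the rest is inverted by (7) with $\tau^{n-3}$ in place of $\tau^{n-5}$. Only operations (i)–(iv) occur, so case (a) is proved.

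In case (b) we work with the vertices at $\psi=0$, so that $M=0$. They will be entire functions of the momenta. Put

$$\|f\|_{\delta,A}=\sup_p\,|f(p)|\,e^{-\delta|p|^2-A|{\rm Im}\,p|^2}. \tag{13}$$

Now call $f$ regular if, for every $m$ and $\delta>0$, this norm is finite for some $A$. Say that $f_s$ tracks $f$ if, for every $m$ and $\delta>0$, there is an $A$ with $\|f_s-f\|_{\delta,A}=O(\sqrt s\,e^{-\sqrt s})$.

The propagator $\Delta=\int_0^1d\alpha\,e^{-\alpha q^2}$ is bounded by $e^{|{\rm Im}\,q|^2}$, so it is regular. Operations (i) and (iv) only enlarge $\delta$ and $A$ by fixed factors, and $\delta$ is arbitrary. In (ii) both kernels are $O(e^{-q^2})$. For small $\delta$ this dominates the growth allowed by (13), so the integral over all $q$ preserves both properties. In (iii), once $s$ is so large that $2A\gamma^2\le\delta$, eqns. (10) and (11) give

$$\|W_sf_s-f_s\|_{5\delta,\,8A}\le2\sqrt s\,e^{-\sqrt s}\,\|f_s\|_{\delta,A}.$$

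The induction and the argument for the exponents go through as before. In particular, the weights alone remove the divergences found in [7] for this cutoff.

In case (c) the kernel is

$$K_\eta=(2\kappa+2-\eta)\,\frac{q^{2\kappa}}{(1+q^{2\kappa+2})^2}=O(q^{-2\kappa-4}),$$

so powers of momentum must be counted. The momenta lie in $\mathbb C^4$ and the loop is an ordinary integral. Put $P=1+|p|$, $d_2=2$, and $d_n=0$ for $n\ne2$. On the domains of case (a), the induction hypothesis is now that for every $\delta>0$ the exact $n$-point coefficients are $O(P^{d_n+\delta})$, and their errors are $O(Q_s^{\delta-2\kappa}P^{d_n})$.

Every term of (8) that contributes to a vertex with $n\ge1$ contains a $\Sigma'$ carrying an external leg. Select one such factor. Pair each two-point insertion with the adjacent $G$ on the side facing the selected factor. The two members of a pair carry the same momentum, and the decay of $G$ cancels the quadratic growth of the insertion. The integrand is thus $O\big(|K_\eta|\,(P+|q|)^\delta\big)$. It follows that every vertex of $F$ is $O(P^\delta)$. Its error, including the tail beyond $Q_s$, is $O(Q_s^{\delta-2\kappa})$. Step (iii) is unchanged.

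In step (iv), only $n=2,3,4$ need attention. For these the functions in (7) obey

$$|f_n(\tau\psi;\tau p)|\le{\rm const}\cdot\tau^{4-n}P^{d_n}\min\{(\tau P)^2,(\tau P)^\delta\}. \tag{14}$$

For $\tau P<1$ this follows from the order of vanishing at the origin, and for $\tau P>1$ from the growth bound. When $n=3$, the factor $\tau$ comes from $f_3$ being odd in $\psi$. Integrating (14) gives $O(P^{d_n+\delta})$. The errors obey the same estimate with an extra factor $Q_s^{\delta-2\kappa}$, and $P^\delta=O(Q_s^\delta)$ on their domain. This closes the induction and completes the proof of Result 1.

Case (c) is of interest because of reparametrization invariance. If the condition $z=1$ is not imposed, the flow with this cutoff is invariant under $\varphi(x)\mapsto\xi^{\kappa+D/2}\varphi(\xi x)$, which leaves the additive cutoff term $\int\varphi\,q^{-2\kappa}\varphi$ unchanged [3]. This transformation preserves the number of derivatives, so it commutes with $W_s$. It rescales momenta by $\xi$ and multiplies $z$ by $\xi^{2\kappa+2}$. The window is therefore covariant if we write it as

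$$|q|\le Q_s\,z^{-1/(2\kappa+2)} .$$

With this definition (4) has the invariance exactly at every $s$, and $z=1$ is merely a choice of normalization.

Could a better choice of cutoff have made all this unnecessary? The exponential cutoff does much better than those with complex singularities [7], and there are many other entire cutoffs to try. Indeed, very steep ones such as $\exp(1-e^{q^2})$ repair the one-loop expansion of the Polchinski equation [4]. The next result extends the divergence theorem of [7] to all of these. It assumes nothing about analyticity, or about which diagram dominates.

**Result 2.** *Let $N=1$ and $D=4$. Let $C$ be a smooth non-increasing function of $q^2$ with $C(0)=1$, which falls, together with its derivatives, faster than any power. Compute the two-loop terms of $\beta$, of $\eta$ and of the Taylor coefficients of the potential, in the ordinary $O(\partial^{2s})$ approximation. Then for any $A\ge1$, at least one of these sequences is not $O(A^{2s})$.*

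Put $\rho=\psi^2/2$. The one-loop terms of $U$ that contain derivatives are those of $\frac12{\rm tr}\ln(1+\Delta\psi^2/2)$, truncated at order $2s$. Apart from a constant, the one-loop two-point vertex is therefore the Taylor polynomial in $q$ of $-\rho\int d^4x\,e^{iq\cdot x}G(x)^2$. Here

$$G(x)=\sum_{k\ge1}(-\rho)^{k-1}\Delta_k(x),$$

and $\Delta_k$ is the Fourier transform of $\Delta^k$. Note that $\Delta_1$ is $O(|x|^{-2})$ at the origin and falls faster than any power at infinity.

The two-loop part of $F$ on a constant field is the integral of this vertex against $-\frac12K(1+\rho\Delta)^{-2}$. Averaging over angles, we find that the step from $s-1$ to $s$ changes it by

$$\tfrac12(-1)^s\rho\,c_s\,\mu_s(\rho)\int d^4x\,|x|^{2s}G(x)^2, \tag{15}$$

where

$$c_s=\frac1{4^s\,s!\,(s+1)!},\qquad\mu_s(\rho)=\int\frac{d^4q}{(2\pi)^4}\,\frac{q^{2s}K}{(1+\rho\Delta)^2}.$$

By (6), the $\rho^2$ coefficient of (15) is proportional to the change in $B-2\eta$. Each other coefficient is proportional to the change in the corresponding coefficient of the potential. Suppose then that Result 2 is false for some $A$, so that every Taylor coefficient of (15) is $O(A^{2s})$.

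The first task is to rule out cancellations. Write $\mu_s=\mu_s(0)$. Since $K\ge0$ and $\Delta$ is bounded, $\mu_s(\rho)/\mu_s$ lies within $\frac12$ of one on a disc in $\rho$ that is independent of $s$. Each Taylor coefficient of its reciprocal is thus bounded in $s$, and we may divide it out. This leaves, for every $i\ge2$,

$$\sum_{k+l=i}\langle k,l\rangle_s=O(A^{2s}),\qquad\langle k,l\rangle_s=c_s\mu_s\int d^4x\,|x|^{2s}\Delta_k\Delta_l . \tag{16}$$

Define $h_s(k)$ by $\langle k,k\rangle_s=A^{2s}e^{2sh_s(k)}$. The case $i=2$ gives $\limsup_s h_s(1)\le0$. Now $\Delta_k$ is a $k$-fold convolution, and $|x_1+\dots+x_k|^s\le k^{s-1}\sum_j|x_j|^s$. Young's inequality therefore gives

$$\big\||x|^s\Delta_k\big\|_2\le k^s\,\|\Delta_1\|_1^{k-1}\,\big\||x|^s\Delta_1\big\|_2 ,$$

so that $\limsup_s h_s(k)\le\ln k$.

I claim that in fact $\limsup_s h_s(k)\le0$ for all $k$. If not, pass to a subsequence on which every $h_s(k)$ tends to a limit $h(k)\in[-\infty,\ln k]$, with $h(k_0)>0$ for some $k_0$. Choose $\theta>0$ with $h(k_0)>\theta\sqrt{k_0}$, and let $k$ maximize $h(k)-\theta\sqrt k$. Then $h(k)>0$. Strict concavity of the square root gives

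$$h(k+j)+h(k-j)<2h(k)\qquad(0<j<k).$$

By the Cauchy-Schwarz inequality, the term $\langle k,k\rangle_s$ then dominates the sum (16) with $i=2k$. It grows exponentially faster than $A^{2s}$, which is a contradiction.

Since $c_s^{-1/2}\le4^ss!$, the claim implies that

$$\big\||x|^s\Delta_k\big\|_2\le b_k\,(8A)^s\,s!\,\mu_s^{-1/2}\qquad(s\ge1), \tag{17}$$

where $b_k$ denotes, here and below, a constant independent of $s$ and of the other variables.

The second task is to show that no cutoff obeys (17) for all $k$. Define the increasing function

$$H(r)=\sup_{s\ge1}\ln\big(r^s\mu_s^{-1/2}\big).$$

It is finite for small $r$. It is finite for all $r$ if $K$ has unbounded support. Put $A'=32A$. Multiplying (17) by $(2y)^s/s!$ and summing gives

$$\big\|(e^{2y|x|}-1)\Delta_k\big\|_2\le b_k\,e^{H(A'y)} .$$

By Cauchy-Schwarz on $|x|>1$, the function $e^{y|x|}\Delta_k$ is then integrable whenever $H(A'y)$ is finite.

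Taking $y$ small shows that $\Delta$, and hence $K$, is analytic in a strip. So $K$ has unbounded support, $H$ is finite everywhere, and $\Delta$ is entire. For large $y$ the same estimate gives $|\Delta(q)|^k\le b_k(e^y+e^{H(A'y)})$ on $|{\rm Im}\,q|\le y$, and therefore

$$\ln|\Delta(q)|\le b_k+\frac{y+H(A'y)}k\qquad(|{\rm Im}\,q|\le y). \tag{18}$$

On the real axis, on the other hand, $C(r)=\int_r^\infty qK\,dq\le8\pi^2\mu_sr^{-2s}$ for $r\ge1$ and all $s$. Thus

$$C(r)\le8\pi^2e^{-2H(r)}. \tag{19}$$

These two bounds are incompatible. Put $g(q)=C(q)/(q+i)^2$. Then $|g|\le1+|\Delta|$ in the upper half plane, and $|g|\le C\le1$ on the real axis. Fix $y_0\in(0,1)$ with $g(iy_0)\ne0$. In the strip $0<{\rm Im}\,q<Y$, the subharmonic function $\ln|g|$ is bounded above, so its value at $iy_0$ is at most the Poisson integral of its boundary values.

The upper edge of the strip has total weight $y_0/Y$. The lower edge has density

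$$\frac{\sin(\pi y_0/Y)}{2Y\,[\cosh(\pi q/Y)-\cos(\pi y_0/Y)]}.$$

For $Y\ge2$, the part $q>A'Y$ therefore has weight at least $\sigma y_0/Y$, where $\sigma=e^{-\pi A'}/\pi$. Using (18) on the upper edge and (19) on this part of the lower edge, we obtain for large $Y$

$$\frac Y{y_0}\ln|g(iy_0)|\le b_k+\frac{Y+H(A'Y)}k-2\sigma H(A'Y).$$

Choosing $k>1/\sigma$ shows that $H(r)=O(r)$. But then (18), which holds for every $k$, says that $\Delta$ has exponential type zero. An entire function of exponential type zero that is bounded on the real axis is constant [13]. Since $\Delta\sim1/q^2$, this is a contradiction, and Result 2 is proved.

Table 1 sets these results beside the earlier ones, in a form similar to that used in [1].

| Expansion | Cutoff | Repar. inv. | Two-loop $\beta$ | All vertices, all orders |
|---|---|---|---|---|
| Ordinary | Sharp | yes | yes [1,4] | no [4] |
| Ordinary | Power law | yes | no [1,4] | no |
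| Ordinary | Exponential | no | yes [1,4] | no [7] |
| Ordinary | Any smooth, monotone, fast falling | no | depends on cutoff | no (Result 2) |
| Weights | Exponential | no | yes | **yes** (Result 1b) |
| Weights and window | Analytic, fast falling | no | yes | **yes** (Result 1a) |
| Weights and window | Power law, $D=4$ | **yes** | yes | **yes** (Result 1c) |

*Table 1: Reparametrization invariance, in the sense of [1], and perturbative convergence, for expansions of the Legendre flow equation.*

What is left open? Both results concern perturbative coefficients. The constants in Result 1 depend on the order, so I have not proved that solutions of (4) converge at finite coupling, for example at $\epsilon=1$. The error estimates are asymptotic, and in case (c) only logarithmic in $s$. They say nothing about accuracy at $O(\partial^4)$ or $O(\partial^6)$, and I have made no numerical tests. Analyticity is used in an essential way, so Result 1 does not cover sharp or compactly supported cutoffs. Result 2, for its part, leaves room for particular quantities to converge, as the two-loop $\beta$ function does with the exponential cutoff.

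To summarize, the ordinary derivative expansion fails at two loops for every smooth, monotone, rapidly falling cutoff. For analytic cutoffs the failure can be repaired without adding any operators. With the weights (3) and a growing momentum window, the same coefficient functions recover the whole loop expansion and the $\epsilon$ expansion of $\eta$, $\nu$ and $\omega$. With the power law cutoff they recover the four-dimensional loop expansion while keeping reparametrization invariance.

## References

1. T. R. Morris, *Properties of derivative expansion approximations to the renormalization group*, hep-th/9610012.
2. C. Wetterich, Phys. Lett. B301 (1993) 90; T. R. Morris, Int. J. Mod. Phys. A9 (1994) 2411.
3. T. R. Morris, Phys. Lett. B329 (1994) 241.
4. T. R. Morris and J. F. Tighe, JHEP 08 (1999) 007, hep-th/9906166.
5. I. Balog, H. Chaté, B. Delamotte, M. Marohnić and N. Wschebor, Phys. Rev. Lett. 123 (2019) 240604, arXiv:1907.01829.
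6. G. De Polsi, *Strict and full derivative expansions at order $O(\partial^6)$ in the three-dimensional Ising model*, arXiv:2612.27540.
7. T. R. Morris, *Asymptotic behaviour of the derivative expansion in the ERG*, arXiv:2607.18397.
8. G. H. Hardy, *Divergent Series* (Oxford, 1949).
9. J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. Lett. 39 (1977) 95; R. Seznec and J. Zinn-Justin, J. Math. Phys. 20 (1979) 1398.
10. J. Polchinski, Nucl. Phys. B231 (1984) 269; G. Keller, C. Kopper and M. Salmhofer, Helv. Phys. Acta 65 (1992) 32.
11. C. Wieczerkowski, Nucl. Phys. B488 (1997) 441.
12. K. G. Wilson, Phys. Rev. D7 (1973) 2911.
13. R. P. Boas, *Entire Functions* (Academic Press, 1954), chapter 6.
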